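\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Coisotropic actions and Toeplitz operators]{Coisotropic actions and commuting Toeplitz operators on complex hyperbolic spaces}
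\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify coisotropic actions on the complex unit ball, and we determine, for each weighted Bergman space, all groups of automorphisms of the ball whose invariant symbols give commuting Toeplitz operators.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\B^n$ be the unit ball of $\C^n$, regarded as the complex hyperbolic space $\C H^n$, and let $G=PU(1,n)$ be its group of biholomorphisms. For $\lambda>n$, the \emph{weighted Bergman space} $\A_\lambda$ consists of the holomorphic functions that are square integrable for $dv_\lambda=(1-|z|^2)^{\lambda-n-1}dz$. The \emph{Toeplitz operator} with symbol $a\in L^\infty(\B^n)$ is $T_af=\Pi(af)$, where $\Pi$ is the orthogonal projection onto $\A_\lambda$. We find all subgroups $H$ of $G$ such that the Toeplitz operators with $H$-invariant symbols commute.

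This problem has its origin in the work of Grudsky, Quiroga-Barranco and Vasilevski~\cite{GQV}. They showed that a sufficiently rich family of symbols on the disk gives commuting operators for all weights exactly when it is invariant under a one-parameter group. On the ball, Quiroga-Barranco and Vasilevski~\cite{QV} proved commutativity for each of the $n+2$ conjugacy classes of maximal abelian subgroups. Smaller connected abelian groups do not have this property, see~\cite{QS}. Dawson, \'Olafsson and Quiroga-Barranco~\cite{DOQ} observed, for all bounded symmetric domains, that commutativity holds if the projective representation $\pi_\lambda$ of $G$ on $\A_\lambda$ is \emph{multiplicity-free} on $H$, that is, if the commutant of $\pi_\lambda(H)$ is commutative. This applies to symmetric subgroups by a theorem of Kobayashi~\cite{Ko}. They also proved the converse for compact $H$, and raised the problem of classifying the commutative algebras that arise. As far as we know, for $n\geq2$ no classification was available beyond compact and abelian groups.

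The geometric counterpart of multiplicity one is the notion of \emph{coisotropic action}, in which the generic orbits are coisotropic for the K\"ahler form. Unitary representations of compact connected groups with this property are those whose polynomial ring contains each irreducible module at most once. They are called \emph{multiplicity-free spaces}, and were classified by Kac~\cite{Ka}, Benson and Ratcliff~\cite{BR}, and Leahy~\cite{Le}. Biliotti~\cite{Bi} completed the classification of coisotropic actions on irreducible Hermitian symmetric spaces of compact type. For noncompact groups, Kitagawa~\cite{Ki} characterized bounded multiplicities in restrictions to reductive subgroups by coisotropic actions on nilpotent orbits, and Arashi~\cite{Ar} related coisotropic actions to multiplicity one for certain nilpotent groups acting on Siegel domains.

On $\C H^n$, D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Kollross~\cite{DDK} classified polar actions. The nontrivial ones form a subclass of the coisotropic actions. We take two ideas from their paper. One is to separate groups with a totally geodesic orbit from subgroups of a parabolic group. The other is to study the latter through the decomposition of a real subspace of $\C^{n-1}$ according to its K\"ahler angles.

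To state our results, put $m=n-1$ and let $K_0AN$ be the stabilizer in $G$ of a boundary point. Its Lie algebra is $\g{k}_0\oplus\g{a}\oplus\g{n}$, where $\g{k}_0=\g{u}(m)$, $\g{a}=\R B$, and $\g{n}=\g{g}_\alpha\oplus\g{g}_{2\alpha}$ is the Heisenberg algebra, with $\g{g}_\alpha=\C^m$ and center $\g{g}_{2\alpha}=\R Z$. Let $\g{w}$ be a real subspace of $\C^m$ and $\g{w}^\perp$ its Euclidean orthogonal complement. Let $P\colon\g{w}^\perp\to\g{w}^\perp$ be the complex structure $J$ of $\C^m$ followed by the orthogonal projection onto $\g{w}^\perp$. We write
\[
\g{w}^\perp=V\oplus U,\qquad V=\ker P,\qquad U=\bigoplus_{0\leq\varphi<\pi/2}\g{w}^\perp_\varphi,\qquad \g{w}^\perp_\varphi=\ker(P^2+\cos^2\varphi).
\]
The space $U$ has a complex structure $J_{\g{w}}$, equal to $P/\cos\varphi$ on $\g{w}^\perp_\varphi$. We call a pair $(Q,\g{w})$ \emph{admissible} if $Q$ is a closed connected subgroup of $U(m)$ preserving $\g{w}$, and $(U,J_{\g{w}})$ is a multiplicity-free space for the identity component of a principal isotropy group of $Q$ on $V$. Two subgroups of $G$ are \emph{orbit equivalent} if some element of $G$ maps the orbits of one onto the orbits of the other.

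\begin{theoremA}
A closed connected subgroup of $G$ acts coisotropically on $\C H^n$ if and only if it is orbit equivalent to a connected subgroup whose Lie algebra is one of the following:
\begin{enumerate}[{\rm (i)}]
\item $\g{q}\oplus\g{so}(1,k)$, $0\leq k\leq n$, where $\g{q}$ is the Lie algebra of a closed connected group $Q\subset U(n-k)$ for which $\C^{n-k}$ is a multiplicity-free space.
\item $\g{q}\oplus\g{b}\oplus\g{w}\oplus\g{g}_{2\alpha}$, where $(Q,\g{w})$ is admissible and one of the following holds:
\begin{enumerate}[{\rm (1)}]
\item $\g{b}=0$;
\item $\g{b}=\R(T+B)$, where $T\in\g{k}_0$ normalizes $\g{q}$ and $\g{w}$;
\item $\g{b}=\{T+c(T):T\in\g{t}\}$, where $\g{t}\subset\g{k}_0$ is an abelian subalgebra that centralizes $\g{q}$ and normalizes $\g{w}$, $\g{t}\cap\g{q}=0$, and $c\colon\g{t}\to\g{w}^\perp$ is an injective linear map whose image is annihilated by $\g{q}\oplus\g{t}$.
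\end{enumerate}
\end{enumerate}
\end{theoremA}

The groups in (i), and those in (ii) with $\g{b}=0$, will be called \emph{basic}. Each group of the list contains a basic one. The theorem leaves only a condition on a representation of a compact group, which can be checked in the tables of \cite{Ka,BR,Le}. Every real subspace $\g{w}$ occurs, see Remark~\ref{rem:every}.

In the next result $H$ need not be closed or connected, and only one weight is involved.

\begin{theoremB}
Let $H$ be any subgroup of $G$ and fix $\lambda>n$. The following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item The Toeplitz operators on $\A_\lambda$ with symbols in $L^\infty(\B^n)^H$ commute.
\item The representation $\pi_\lambda$ is multiplicity-free on $H$.
\item The identity component of the closure of $H$ is orbit equivalent to one of the groups in Theorem~A.
\item $L^\infty(\B^n)^H\subset L^\infty(\B^n)^{H'}$ for some conjugate $H'$ of a basic group.
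\end{enumerate}
\end{theoremB}

Thus commutativity for one weight implies commutativity for all weights, and it never holds for a discrete group. Both statements fail on the Fock space, where symbols that are periodic under a lattice give commuting operators for special weights, see~\cite{FR}.

Let us call $L^\infty(\B^n)^H$ a \emph{commuting class} if the conditions of Theorem~B hold. It is \emph{maximal} if no other commuting class contains it.

\begin{theoremC}
Up to the action of $G$, the number of maximal commuting classes is three if $n=1$, five if $n=2$, and uncountable if $n\geq3$.
\end{theoremC}

The uncountable family comes from nonabelian solvable groups and is parametrized by a K\"ahler angle.

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:examples} we study the basic groups of type~(ii) and sketch the remaining steps. Groups that fix no boundary point are treated in Section~\ref{sec:reductive}, and subgroups of $K_0AN$ in Section~\ref{sec:parabolic}. In Section~\ref{sec:weight} we show that commutativity for a single weight forces the action to be coisotropic. The three theorems are deduced in Section~\ref{sec:proof}.

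\section{Preliminaries}\label{sec:prelim}

Gothic letters denote Lie algebras, and $H^0$ is the identity component of $H$. On $\C^m$ we put $(z|v)=\sum z_j\bar v_j$ and $\langle z,v\rangle=\re(z|v)$. Orthogonal complements, also written with $\ominus$, refer to $\langle\cdot,\cdot\rangle$.

\subsection{The ball and the cone over its boundary}\label{subsec:ball}
Let $\Phi$ be the Hermitian form of $\C^{1,n}$, with one negative square. For $\kappa\in\{0,1\}$ put
\[
M_\kappa=\{y\in\C^{1,n}\setminus\{0\}:\Phi(y,y)=-\kappa\}/U(1).
\]
The differential of the one-form $2\im\Phi(dy,y)$ induces a $G$-invariant symplectic form $\omega$ on the connected analytic manifold $M_\kappa$. Here $M_1=\C H^n$, with a multiple of its K\"ahler form, and $M_0$ is a ray bundle over the sphere $S=\partial\B^n$. The action has an equivariant moment map $\mu$. Thus the vector field $X^*$ induced by $X\in\g{g}$ has Hamiltonian $\mu_X$, and $\omega(X^*,Y^*)=\pm\mu_{[X,Y]}$.

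Choose coordinates $y=(y_0,y',y_n)$ with $\Phi(y,y)=|y'|^2-\im(y_n\bar y_0)$. A point of $M_\kappa$ with $y_0\neq0$ has a unique representative $\sqrt\rho\,(1,z,\zeta)$ with $\rho>0$. Put $x=\re\zeta$ and $t=\im\zeta-|z|^2$, so that $\rho t=\kappa$. This identifies the ball with the Siegel domain $\U=\{(z,\zeta):t>0\}$, and $S$ with $\partial\U\cup\{\infty\}$. The stabilizer of $\infty$ is $K_0AN$. The group $K_0=U(m)$ acts on $z$, the group $A$ consists of the dilations $\delta_r(z,\zeta)=(rz,r^2\zeta)$, and $N$ consists of the maps
\[
(z,\zeta)\mapsto(z+v,\ \zeta+s+2i(z|v)+i|v|^2),\qquad v\in\C^m,\ s\in\R.
\]
For both values of $\kappa$, the functions $(z,x,\rho)\in\C^m\times\R\times\R_+$ are coordinates on $\{y_0\neq0\}$, and
\begin{equation}\label{eq:omega}
\omega=d(\rho\theta),\qquad\theta=dx+2\im(dz|z).
\end{equation}
The group $K_0N$ preserves $\rho$ and $\delta_r$ multiplies it by $r^{-2}$. So the action of $K_0AN$ in these coordinates does not depend on $\kappa$ either, and we obtain:

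\begin{lemma}\label{lemma:cone}
There is a $K_0AN$-equivariant symplectomorphism of $M_1$ onto an open dense subset of $M_0$.
\end{lemma}

The \emph{limit set} $\Lambda(H)$ of a closed subgroup $H\subset G$ is the set of accumulation points in $S$ of an orbit $H\cdot o$, $o\in\B^n$. It does not depend on $o$. If $g_j(o)\to p_+\in S$ and $g_j^{-1}(o)\to p_-\in S$, then $g_j\to p_+$ locally uniformly on $\overline{\B^n}\setminus\{p_-\}$. Hence $H$ acts properly on $\overline{\B^n}\setminus\Lambda(H)$. We refer to~\cite{CG} for the geometry of subgroups of $G$.

\subsection{Coisotropic actions}\label{subsec:coisotropic}
Let a Lie algebra $\g{h}$ act analytically on a connected analytic symplectic manifold $M$, and let $\g{h}\cdot p$ be the tangent space of the orbit at $p$. This space is coisotropic, that is, $(\g{h}\cdot p)^\omega\subset\g{h}\cdot p$, if and only if
\[
2\dim\g{h}\cdot p-\operatorname{rank}\omega|_{\g{h}\cdot p}=\dim M.
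\]
Both terms on the left are constant on an open dense set. So if the condition holds on a nonempty open set, or on a dense set, then it holds on an open dense set. We then say that $\g{h}$ is \emph{coisotropic on} $M$. In this case the Hamiltonian field of an invariant function is generically tangent to the orbits, so invariant functions Poisson commute. The converse holds whenever the differentials of the invariant functions span the conormal spaces of the generic orbits, as they do for proper actions.

We use the following known fact: a compact connected subgroup of $U(d)$ is coisotropic on $\C^d$ if and only if $\C^d$ is a multiplicity-free space for it, see \cite{HW} and \cite[Theorem~25.4]{Ti}.

For subalgebras of $\g{g}$, the word coisotropic refers to $M_1$ unless we say otherwise. A subalgebra containing a coisotropic one is coisotropic.

\begin{lemma}\label{lemma:tools}
Let $\g{h}$ be a subalgebra of $\g{g}$.
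\begin{enumerate}[{\rm (a)}]
\item If $\g{h}$ is coisotropic and $X\in\g{g}$ centralizes $\g{h}$, then $X^*_p\in\g{h}\cdot p$ for generic $p$.
\item If $\g{h}\subset\g{k}_0\oplus\g{a}\oplus\g{n}$ is coisotropic and $\g{h}\cap\g{n}\neq0$, then $\g{h}\cap(\g{k}_0\oplus\g{n})$ is coisotropic.
\item If $\g{g}_{2\alpha}\subset\g{h}\subset\g{k}_0\oplus\g{n}$, then $\g{h}$ is coisotropic if and only if $\bar{\g{h}}=\g{h}/\g{g}_{2\alpha}\subset\g{u}(m)\ltimes\C^m$ is coisotropic on $\C^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\mu_X$ is $\g{h}$-invariant.

For (b), let $\g{r}$ be the center of $\g{h}\cap\g{n}$, which is a nonzero abelian ideal of $\g{h}$. At a generic point $p$, the space $\g{h}\cdot p$ is coisotropic and $\mu(p)|_{\g{r}}\neq0$. Put $\g{h}'=\{X\in\g{h}:\mu(p)|_{[X,\g{r}]}=0\}$. Then $\g{h}'\cdot p=\g{h}\cdot p\cap(\g{r}\cdot p)^\omega$. Since $\g{r}\cdot p$ is an isotropic subspace of $\g{h}\cdot p$, we get
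\[
(\g{h}'\cdot p)^\omega=(\g{h}\cdot p)^\omega+\g{r}\cdot p\subset\g{h}'\cdot p.
\]
If $X\in\g{h}$ has a nonzero $\g{a}$-component, then $\ad X$ is invertible on $\g{n}$, so $[X,\g{r}]=\g{r}$ and $X\notin\g{h}'$. Thus $\g{h}'\subset\g{k}_0\oplus\g{n}$, and (b) follows.

In (c) we have $\R\partial_x\subset\g{h}\cdot p\subset\ker d\rho=(\R\partial_x)^\omega$. By~\eqref{eq:omega}, the quotient $\ker d\rho/\R\partial_x$ is $\C^m$ with a nonzero multiple of its standard symplectic form. The image of $\g{h}\cdot p$ in it is $\bar{\g{h}}\cdot z$, which gives the assertion.
\end{proof}

We call a closed connected subgroup $H$ \emph{saturated} if it is the identity component of the group of all elements of $G$ that preserve every $H$-orbit in $\B^n$. Any closed connected subgroup has the same orbits as a saturated one. Smooth invariant functions separate the orbits of a proper action. Hence, for $H$ saturated and $X\in\g{g}$,
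\begin{equation}\label{eq:saturated}
X^*_p\in\g{h}\cdot p\ \text{ for a dense set of points }p\in\B^n\quad\Longrightarrow\quad X\in\g{h}.
\end{equation}

\subsection{Toeplitz operators}\label{subsec:toeplitz}
The map $a\mapsto T_a$ is injective, and $\pi_\lambda(g)T_a\pi_\lambda(g)^{-1}=T_{a\circ g^{-1}}$. Let $e_p\in\A_\lambda$ be the reproducing kernel at $p$. A bounded operator $R$ is determined by its Berezin symbol $p\mapsto\langle Re_p,e_p\rangle/\langle e_p,e_p\rangle$, and it commutes with $\pi_\lambda(g)$ exactly when this continuous function is $g$-invariant. This implies:

\begin{lemma}\label{lemma:orbits}
If each orbit of $H'$ lies in an orbit of the closure of $H$, then the commutant of $\pi_\lambda(H)$ is contained in that of $\pi_\lambda(H')$, and $L^\infty(\B^n)^H\subset L^\infty(\B^n)^{H'}$.
\end{lemma}

On $\U$, the space $\A_\lambda$ consists of the holomorphic functions in $L^2(\U,t^{\lambda-n-1}dz\,dx\,dt)$. Let $\F_\xi$ be the Fock space of $\C^m$ for the probability measure proportional to $e^{-2\xi|z|^2}dz$. The Fourier transform in $x$ identifies $\A_\lambda$ with the direct integral of the spaces $\F_\xi$, $\xi>0$ (see~\cite{QV}). After rescaling the norm,
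\begin{equation}\label{eq:fourier}
f(z,\zeta)=\int_0^\infty e^{i\xi\zeta}f_\xi(z)\,d\xi,\qquad\|f\|^2=\int_0^\infty\|f_\xi\|_{\F_\xi}^2\,\xi^{1-\lambda}\,d\xi.
\end{equation}
The group $K_0N$ acts fiberwise. The action of $N$ on $\F_\xi$ is irreducible, with a nontrivial central character that determines $\xi$.

\subsection{K\"ahler angles}\label{subsec:angles}
The splitting of $\g{w}^\perp$ in the introduction is the decomposition of \cite[\S2.3]{DDK}. The summand $\g{w}^\perp_\varphi$ has constant K\"ahler angle $\varphi$, and $V=\g{w}^\perp\cap J\g{w}$ is totally real. It is shown there that restriction gives an isomorphism
\begin{equation}\label{eq:normalizer}
\{k\in U(m):k\g{w}=\g{w}\}\cong U(\g{w}\cap J\g{w})\times O(V)\times\prod_{\varphi<\pi/2}U(\g{w}^\perp_\varphi,J_{\g{w}}).
\end{equation}

We need a symplectic form of this decomposition. For the form $\langle J\cdot,\cdot\rangle$, the symplectic complement of $\g{w}$ is $JV\oplus JU$, and the radical of $\g{w}$ is $JV$. Put $\g{w}'=\g{w}\ominus JV$. The spaces $\g{w}'$, $V\oplus JV$ and $JU$ are symplectic and mutually symplectically orthogonal. Counting dimensions, we get
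\begin{equation}\label{eq:symplectic}
\C^m=\g{w}'\oplus(V\oplus JV)\oplus JU.
\end{equation}
For $u\in\g{w}^\perp_\varphi$ we have $\langle Ju,J_{\g{w}}u\rangle=\cos\varphi\,|u|^2$. Hence $J_{\g{w}}$ is compatible with the symplectic form of $U$.

\section{New examples of commuting Toeplitz operators}\label{sec:examples}

In this section $\g{w}$ is a real subspace of $\C^m$, and $Q$ is a closed connected subgroup of $U(m)$ that preserves it.

\begin{proposition}\label{prop:admissible}
The algebra $\g{q}\oplus\g{w}\oplus\g{g}_{2\alpha}$ is coisotropic if and only if $(Q,\g{w})$ is admissible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:tools}(c) we may consider the action of $Q\ltimes\g{w}$ on $\C^m$. Its orbits are the sets $\g{w}+Q(v+u)$ with $v\in V$ and $u\in U$. The normal space at $v+u$ is $\nu=\g{w}^\perp\ominus\g{q}\cdot(v+u)$. The orbit is coisotropic if and only if $J\nu\perp\nu$, that is, $P\nu\perp\nu$. As $V=\ker P$, this depends only on the projection $\nu'$ of $\nu$ to $U$, which is
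\[
\nu'=U\ominus\bigl(U\cap\g{q}\cdot(v+u)\bigr)=U\ominus\g{q}_v\cdot u.
\]
The condition becomes $P\nu'\subset\g{q}_v\cdot u$. Now $P\nu'$ is the symplectic complement of $\g{q}_v\cdot u$ for the form $-\langle P^{-1}\cdot,\cdot\rangle$ on $U$. On $\g{w}^\perp_\varphi$ this form equals $\langle J_{\g{w}}\cdot,\cdot\rangle/\cos\varphi$, so it is the K\"ahler form of a $Q$-invariant Hermitian product on $(U,J_{\g{w}})$. Taking $v$ in a principal orbit, the result follows from the fact recalled in \S\ref{subsec:coisotropic}.
\end{proof}

The next proof combines~\eqref{eq:symplectic} with an argument familiar from nilpotent Gelfand pairs, compare~\cite{BJR}.

\begin{theorem}\label{th:examples}
If $(Q,\g{w})$ is admissible, then $\pi_\lambda$ is multiplicity-free on $H=Q\ltimes\exp(\g{w}\oplus\g{g}_{2\alpha})$ for every $\lambda>n$.
\end{theorem}

\begin{proof}
An operator commuting with $H$ commutes with $\exp\g{g}_{2\alpha}$. It is therefore decomposable with respect to~\eqref{eq:fourier}, and almost all of its components commute with $H$. So it suffices to show that the commutant of $H$ on $\F_\xi$ is commutative.

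Choose a $Q$-invariant compatible complex structure on $\g{w}'$, and identify $JU$ with $(U,J_{\g{w}})$ by the $Q$-equivariant symplectic map $J$. By~\eqref{eq:symplectic} and the Stone--von Neumann theorem, there is an isomorphism of $N$-modules
\[
\F_\xi\cong\F(\g{w}')\otimes L^2(V)\otimes\F(U).
\]
Here $\F(\g{w}')$ and $\F(U)$ are Fock spaces, $V$ acts on $L^2(V)$ by translations, and $JV$ acts by multiplication by the characters of $V$. By Schur's lemma, the natural actions of $Q$ on the two sides agree up to a character.

The subspace $\g{w}'$ acts irreducibly on $\F(\g{w}')$, and the characters of $V$ generate $L^\infty(V)$. Since $\g{w}=\g{w}'\oplus JV$, the operators commuting with $\exp\g{w}$ are the bounded measurable fields $(R_v)_{v\in V}$ of operators on $\F(U)$. If such an operator also commutes with $Q$, then averaging over $Q$ gives a representative with $R_{qv}=qR_vq^{-1}$ for all $q$ and $v$. So $R_v$ lies in the commutant of $Q_v$ on $\F(U)$. By admissibility this commutant is commutative for almost every $v$.
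\end{proof}

\begin{remark}\label{rem:every}
By~\eqref{eq:normalizer}, for any $\g{w}$ there is a torus $Q$ that acts trivially on $V$ and as a maximal torus of the unitary group of $(U,J_{\g{w}})$. The pair $(Q,\g{w})$ is then admissible.
\end{remark}

We now describe the rest of the argument. A connected group that fixes no boundary point has an orbit $\R H^k$ or $\C H^k$. In the first case the action splits symplectically, and in the second it has the same orbits as a subgroup of $K_0AN$. Inside $K_0AN$ the main difficulty comes from screw motions, which cannot always be removed by orbit equivalence. We show that a saturated group stays coisotropic when they are deleted. For Theorem~B we must also derive coisotropy from a fixed weight, so the semiclassical limit $\lambda\to\infty$ is not available. We rescale at a boundary point instead, which gives coisotropy on $M_0$. This is why both $M_0$ and $M_1$ appear in the next section.

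\section{Actions with a totally geodesic orbit}\label{sec:reductive}

The following fact is well known, see \cite[\S4.4]{CG}. We recall the argument.

\begin{lemma}\label{lemma:structure}
Let $H\subset G$ be closed and connected, and suppose that it fixes no point of $S$. Then $\g{h}$ is conjugate to $\g{q}\oplus\g{so}(1,k)$ with $k\geq0$, or to $\g{q}\oplus\g{su}(1,k)$ with $k\geq1$, for a closed connected group $Q\subset U(n-k)$.
\end{lemma}

\begin{proof}
The ideal $[\g{h},\operatorname{rad}\g{h}]$ consists of nilpotent elements. If it were nonzero, it would fix exactly one point of $S$, and $H$ would fix that point. So $\g{h}$ is reductive. A nonelliptic central element would have one or two fixed points in $S$, again fixed by $H$. Thus the center of $\g{h}$ is elliptic. The Karpelevich--Mostow theorem~\cite{Mo}, applied in the centralizer of this center, shows that $\g{h}$ is stable under a Cartan involution of $\g{g}$. Hence $H$ has a totally geodesic orbit, $\R H^k$ or $\C H^k$, and contains its transvections. The stabilizer of this orbit has Lie algebra $\g{u}(n-k)\oplus\g{so}(1,k)$ or $\g{u}(n-k)\oplus\g{su}(1,k)$, and the transvections generate the second summand.
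\end{proof}

Write $y=(y_1,y_2)\in\C^{1,k}\oplus\C^{n-k}$. Let $M'_\kappa$ be the open subset of $M_\kappa$ where $\Phi(y_1,y_1)=-\kappa-|y_2|^2$ is negative. Then $M'_1=M_1$, and $M_0'$ is dense in $M_0$ if $k<n$.

\subsection{Real hyperbolic orbits}

\begin{proposition}\label{prop:real}
Let $H=SO^0(1,k)\times Q$, and suppose that $\kappa=1$ or $k<n$. Then $\g{h}$ is coisotropic on $M_\kappa$ if and only if $\C^{n-k}$ is a multiplicity-free space for $Q$. In that case $\pi_\lambda$ is multiplicity-free on $H$ for every $\lambda>n$.
\end{proposition}

\begin{proof}
Let $\beta$ be the complex bilinear extension of the Lorentz form of $\R^{1,k}$. On $M'_\kappa$ we have $|\beta(y_1,y_1)|\geq-\Phi(y_1,y_1)>0$. So each point has a unique representative such that $\beta(y_1,y_1)$ is negative and the timelike vector $\re y_1$ is future directed. We can then write
\[
y_1=se+\frac{i}{s}\,\eta,\qquad s>0,\quad e\in\R H^k\subset\R^{1,k},\quad\eta\in T_e\R H^k.
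\]
The equation of $M_\kappa$ reads $s^2-|\eta|^2/s^2=\kappa+|y_2|^2$, and it determines $s$. Moreover $\im\Phi(dy_1,y_1)=-2\beta(de,\eta)$, which is a multiple of the canonical one-form of $T^*\R H^k$. Hence $(e,\eta,y_2)$ identifies $M'_\kappa$, equivariantly and symplectically, with an open dense subset of the product $T^*\R H^k\times\C^{n-k}$, with suitably scaled factors. For $k\geq1$ the generic orbits of $SO^0(1,k)$ on $T^*\R H^k$ are hypersurfaces, so they are coisotropic. This proves the first assertion.

Suppose that $\C[\C^{n-k}]=\bigoplus_jE_j$ with pairwise inequivalent irreducible $Q$-modules $E_j$, and let $d_j$ be the degree of $E_j$. Integrating over the last $n-k$ variables shows that the $E_j$-isotypic component of $\A_\lambda$ is $\A_{\lambda+d_j}(\B^k)\otimes E_j$. The group $SO^0(1,k)$ acts on it by $\pi_{\lambda+d_j}\otimes1$. For $k=0$ the first factor is $\C$. For $k\geq1$ it is multiplicity-free, because scalar holomorphic discrete series are multiplicity-free on symmetric subgroups~\cite{Ko}. The second assertion follows.
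\end{proof}

\subsection{Complex hyperbolic orbits}
Let $k\geq1$, let $C$ be the group of scalar matrices in $U(n-k)$, and let $A N_k$ be the solvable Iwasawa subgroup of $SU(1,k)$. Its Lie algebra is $\g{a}\oplus\C^{k-1}\oplus\g{g}_{2\alpha}$.

\begin{lemma}\label{lemma:complex}
The group $SU(1,k)\times Q$ has the same orbits on $M'_\kappa$ as the subgroup $AN_k\times CQ$ of $K_0AN$.
\end{lemma}

\begin{proof}
Both $SU(1,k)$ and $U(1)\cdot AN_k$ are transitive on the vectors of $\C^{1,k}$ with a given negative norm. Points of $M_\kappa$ are taken modulo $U(1)$. So both orbits through the class of $(y_1,y_2)$ consist of the classes of the vectors $(y_1',qy_2)$ with $\Phi(y_1',y_1')=\Phi(y_1,y_1)$ and $q\in Q$.
\end{proof}

\begin{corollary}\label{cor:transfer}
A closed connected subgroup of $G$ that is coisotropic on $M_0$ is coisotropic on $M_1$.
\end{corollary}

\begin{proof}
For groups fixing a point of $S$ this is Lemma~\ref{lemma:cone}. The other groups are given by Lemma~\ref{lemma:structure}. If $k=n$ they are coisotropic on $M_1$. If $k<n$ we apply Proposition~\ref{prop:real}, or Lemmas~\ref{lemma:complex} and~\ref{lemma:cone}.
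\end{proof}

\section{The parabolic case}\label{sec:parabolic}

\begin{theorem}\label{th:parabolic}
Let $H\subset K_0AN$ be saturated and coisotropic. Then $\g{h}$ is conjugate to one of the Lie algebras in Theorem~A.
\end{theorem}

The proof takes up this section. It has two cases.

\subsubsection*{Case 1: $\g{h}$ is not contained in $\g{k}_0\oplus\g{n}$}\hfill

There is an element $T+B+Y\in\g{h}$ with $T\in\g{k}_0$ and $Y\in\g{n}$. Since $\ad(T+B)$ is invertible on $\g{g}_\alpha$ and on $\g{g}_{2\alpha}$, after conjugating by an element of $N$ we may assume that $Y=0$. The real parts of the eigenvalues of $\ad(T+B)$ distinguish $\g{k}_0\oplus\g{a}$, $\g{g}_\alpha$ and $\g{g}_{2\alpha}$. Hence
\[
\g{h}=\g{q}\oplus\R(T+B)\oplus\g{w}\oplus(\g{h}\cap\g{g}_{2\alpha}),\qquad\g{q}=\g{h}\cap\g{k}_0,\quad\g{w}=\g{h}\cap\g{g}_\alpha,
\]
and $T$ normalizes $\g{q}$ and $\g{w}$.

If $\g{h}\cap\g{n}=0$, then $B$ centralizes $\g{h}$, so $B\in\g{h}$ by Lemma~\ref{lemma:tools}(a) and~\eqref{eq:saturated}. Thus $\g{h}=\g{q}\oplus\g{a}$ is conjugate to $\g{q}\oplus\g{so}(1,1)$. By Proposition~\ref{prop:real} it is of type (i).

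If $\g{h}\cap\g{n}\neq0$, then $\g{q}\oplus(\g{h}\cap\g{n})$ is coisotropic by Lemma~\ref{lemma:tools}(b). It is centralized by $Z$, so $Z^*$ is generically tangent to its orbits, and $Z\in\g{h}$ by~\eqref{eq:saturated}. By Proposition~\ref{prop:admissible} the pair $(Q,\g{w})$ is admissible, and $\g{h}$ is of type (ii)(2).

\subsubsection*{Case 2: $\g{h}\subset\g{k}_0\oplus\g{n}$}\hfill

Now $Z$ centralizes $\g{h}$, so $Z\in\g{h}$. By Lemma~\ref{lemma:tools}(c), the algebra $\bar{\g{h}}\subset\g{u}(m)\ltimes\C^m$ is coisotropic on $\C^m$. By~\eqref{eq:saturated}, it contains every element of $\g{u}(m)\ltimes\C^m$ that is tangent to its orbits on a dense set.

Put $\g{w}=\bar{\g{h}}\cap\C^m$, and let $\g{l}$ be the projection of $\bar{\g{h}}$ to $\g{u}(m)$. Then $\g{l}$ preserves $\g{w}$, and
\[
\bar{\g{h}}=\{T+c(T):T\in\g{l}\}\oplus\g{w}
\]
for a cocycle $c\colon\g{l}\to\g{w}^\perp$. Let $F$ be the complex subspace of vectors annihilated by $\g{l}$, and let $E=\C^m\ominus F$. We have $\g{w}=\g{w}_F\oplus\g{w}_E$ with $\g{w}_F\subset F$ and $\g{w}_E\subset E$. Put $W=E\ominus\g{w}_E$.

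The compact Lie algebra $\g{l}$ acts orthogonally on $W$ without nonzero fixed vectors, so $H^1(\g{l},W)=0$. After conjugating by a translation, we may therefore assume that $c$ takes values in $F\ominus\g{w}_F$. Then $c$ vanishes on $[\g{l},\g{l}]$. Hence $\g{q}=\ker c=\bar{\g{h}}\cap\g{u}(m)$ is an ideal of $\g{l}$ with a central complement $\g{t}$, on which $c$ is injective. The corresponding connected group $Q$ is closed. So $\g{h}$ has the form (ii)(1) or (ii)(3), and it remains to prove that $(Q,\g{w})$ is admissible.

Let $\tau\colon F\to\g{t}$ be the linear map that inverts $c$ on $c(\g{t})$ and vanishes on $F\ominus c(\g{t})$. Write $\tau=\sum\tau^iT_i$ for a basis $T_i$ of $\g{t}$. Let $\mathcal{P}$ be the graded algebra of $Q$-invariant polynomials on $W$, viewed as the polynomials on $E$ that are invariant under $Q\ltimes\g{w}_E$. At points of principal orbits, their differentials span the conormal spaces.

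\begin{claim}\label{claim:E}
The algebra $\g{q}\ltimes\g{w}_E$ is coisotropic on $E$, and $\sum_{i,j}\{\tau^i,\tau^j\}(T_if)(T_jf')=0$ for all $f,f'\in\mathcal{P}$.
\end{claim}

For $f\in\mathcal{P}$, the function $\tilde f(z_F,z_E)=f(e^{-\tau(z_F)}z_E)$ on $F\oplus E$ is $\bar{\g{h}}$-invariant. Invariant functions Poisson commute. Evaluating at $z_F=0$, we get
\[
0=\{\tilde f,\tilde f'\}|_{z_F=0}=\{f,f'\}+\sum_{i,j}\{\tau^i,\tau^j\}(T_if)(T_jf').
\]
The brackets $\{\tau^i,\tau^j\}$ are constants. If $f$ and $f'$ are homogeneous of degrees $d$ and $d'$, the two terms on the right are homogeneous of degrees $d+d'-2$ and $d+d'$. So both vanish, and the claim follows.

\begin{claim}\label{claim:tau}
We have $\{\tau^i,\tau^j\}=0$ for all $i,j$.
\end{claim}

Let $\hat L$ be the closure of $\exp\g{l}$ in $U(m)$, with Lie algebra $\hat{\g{l}}$. For $v\in W$ consider
\[
\g{t}(v)=\{T\in\g{t}:Tv\in\g{q}\cdot v\}=\g{t}\cap(\g{q}+\hat{\g{l}}_v).
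\]
The group $\hat L$ centralizes $\g{t}$ and normalizes $\g{q}$, and its principal isotropy algebras are conjugate. Hence $\g{t}(v)$ is the same subspace for all $v$ in principal $\hat L$-orbits. Let $T$ belong to this subspace. For such a $v$, choose $T'\in\g{q}$ with $Tv=T'v$. At any point $z=z_F+v+v'$ with $z_F\in F$ and $v'\in\g{w}_E$ we have
\[
Tz=T'z+(T-T')v'\in\g{q}\cdot z+\g{w}_E\subset\bar{\g{h}}\cdot z.
\]
Since $H$ is saturated, $T\in\bar{\g{h}}$, and so $T\in\g{q}\cap\g{t}=0$.

Thus, for generic $v$, the vectors $T_iv$ are linearly independent modulo $\g{q}\cdot v$. The numbers $(T_if)(v)$ can then be prescribed arbitrarily with $f\in\mathcal{P}$, and Claim~\ref{claim:tau} follows from Claim~\ref{claim:E}.

\begin{claim}\label{claim:F}
The subspace $\g{w}_F$ of $F$ is coisotropic.
\end{claim}

The annihilator of $\g{w}_F$ in the real dual of $F$ is spanned by the $\tau^i$ and the functions $\langle v,\cdot\rangle$ with $v\in F\ominus(\g{w}_F\oplus c(\g{t}))$. Each function $\langle v,\cdot\rangle$ is $\bar{\g{h}}$-invariant, so its Hamiltonian field $\pm Jv$ is generically tangent to the orbits. Since $H$ is saturated, $Jv\in\g{w}_F$. Hence $\langle v,\cdot\rangle$ Poisson commutes with the whole annihilator. Together with Claim~\ref{claim:tau}, this shows that the annihilator is Poisson commutative, which is the claim.

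\medskip

By Claims~\ref{claim:E} and~\ref{claim:F}, the algebra $\g{q}\ltimes\g{w}=\g{w}_F\oplus(\g{q}\ltimes\g{w}_E)$ is coisotropic on $F\oplus E$. Lemma~\ref{lemma:tools}(c) and Proposition~\ref{prop:admissible} show that $(Q,\g{w})$ is admissible. This proves Theorem~\ref{th:parabolic}.

\begin{remark}
Type (ii)(3) cannot be omitted. Take $m=3$, $\g{q}=0$ and $\g{w}=i\R\oplus\R^2$. Let $T$ generate the real rotations of the last two coordinates, and put $c(T)=(1,0,0)$. The limit set is one point, which excludes types (i) and (ii)(2). A generic orbit in $\C^3$ is the product of $\g{w}$ and a helix. It is contractible but not affine, which excludes type (ii)(1).
\end{remark}

\section{Commutativity for a single weight}\label{sec:weight}

Throughout this section we fix $\lambda>n$ and a closed subgroup $H$ of $G$, possibly disconnected. We assume that the Toeplitz operators on $\A_\lambda$ with bounded $H$-invariant symbols commute.

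\begin{theorem}\label{th:weight}
Under this assumption, $\g{h}$ is coisotropic.
\end{theorem}

\subsection{The limit set is not the whole sphere}
In this case the theorem follows from Corollary~\ref{cor:transfer} and the next proposition. The proposition is suggested by the symbol calculus of Boutet de Monvel and Guillemin~\cite{BG}. Our symbols are not smooth along the limit set, so we give a direct proof.

\begin{proposition}\label{prop:boundary}
If $\Omega=S\setminus\Lambda(H)$ is nonempty, then $\g{h}$ is coisotropic on $M_0$.
\end{proposition}

\begin{proof}
The group $H$ acts properly on the manifold with boundary $\B^n\cup\Omega$, so we can average functions over $H$ with a cutoff function. In this way, each bounded smooth invariant real function on $\Omega$ extends to a function $a$ on $\B^n\cup\Omega$ with the same properties. Averaging $1-|z|^2$ gives a bounded smooth invariant defining function $b$ of $\Omega$.

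On the part $M_\Omega$ of $M_0$ lying over $\Omega$, the limit $\hat b(y)=\lim_{y'\to y}b([y'])/(-\Phi(y',y'))$, taken along negative vectors, is a positive invariant function. It identifies $M_\Omega$ equivariantly with $\Omega\times\R_+$. Hence $d\hat b$ and the differentials $da$ span the conormal spaces of the generic orbits in $M_\Omega$. It is enough to show that $\{a,a'\}=0$ and $\{a,\hat b\}=0$ for all $a,a'$ as above.

Fix a point of $\Omega$ and choose the Siegel model so that it is the origin. After subtracting constants from $a$ and $a'$ and rescaling $b$, we have Taylor expansions
\begin{equation}\label{eq:taylor}
\begin{gathered}
a=\ell_v+c_1x+c_2t+q(z)+O(|\zeta|^{3/2}),\\
a'=\ell_{v'}+O(|\zeta|),\qquad b=t+t\ell_u+O(|\zeta|^2).
\end{gathered}
\end{equation}
Here $\ell_v=2\re(z|v)$, the constants $c_1,c_2$ are real, and $q$ is a real quadratic form. We have used that $|z|^2$, $|x|$ and $t$ are at most $|\zeta|$ on $\U$. As $a$, $a'$ and $b$ are bounded, the estimates hold on all of $\U$.

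In the coordinates $(z,x,\rho)$ we have $\hat b=\rho^{-1}(b/t)|_{t=0}$. Over the origin, \eqref{eq:omega} gives $\omega=d\rho\wedge dx+4\rho\sum d\re z_j\wedge d\im z_j$. Up to a common sign, the brackets at these points are therefore
\begin{equation}\label{eq:brackets}
\{a,a'\}=\rho^{-1}\im(v'|v),\qquad\{a,\hat b\}=\rho^{-2}\bigl(c_1+\im(u|v)\bigr).
\end{equation}

Take a nonzero real function $\psi\in C_c^\infty(0,\infty)$ and put $f=\int\psi(\xi)e^{i\xi\zeta}d\xi$. Then $f$ is bounded on $\U$ and decays faster than any power of $|\zeta|$. So for real measurable functions $h,h'$ of polynomial growth we can define
\[
\Xi(h,h')=\im\langle\Pi(hf),\Pi(h'f)\rangle_{\A_\lambda},
\]
and $|\Xi(h,h')|\leq\|hf\|\,\|h'f\|$. If $h$ and $h'$ are bounded and $T_h$ commutes with $T_{h'}$, then $\Xi(h,h')=0$.

Put $\gamma=(\lambda-n)/2$. In the decomposition~\eqref{eq:fourier}, a symbol depending only on $z$ acts by the Toeplitz operators of the spaces $\F_\xi$. An extra factor $t$ contributes the mean value $\gamma/\xi$ of $t$ for the measure $t^{\lambda-n-1}e^{-2\xi t}dt$. Using also $x=\zeta-i(t+|z|^2)$, we find the following components of $\Pi(hf)$:
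\[
\begin{array}{c|cccc}
h&\ell_v&t&t\ell_u&x\\ \hline
\Pi(hf)_\xi&\ \psi\cdot(z|v)\ &\ \gamma\psi/\xi\ &\ (\gamma\psi/\xi)(z|u)\ &\ i\bigl(\psi'-(\lambda-1)\psi/(2\xi)\bigr)
\end{array}
\]
For $h=q$, the component is a real constant plus a homogeneous quadratic polynomial. In $\F_\xi$, homogeneous polynomials of different degrees are orthogonal, and the inner product of $(z|v)$ with $(z|u)$ is $(u|v)/(2\xi)$. Put $I_j=\frac12\int\psi^2\xi^{-\lambda-j}d\xi>0$. We obtain $\Xi(\ell_v,t)=\Xi(q,t)=\Xi(t,t)=0$ and
\begin{gather*}
\Xi(\ell_v,\ell_{v'})=I_0\im(v'|v),\qquad\Xi(\ell_v,t\ell_u)=\gamma I_1\im(u|v),\\
\Xi(x,t)=\gamma\int\Bigl(\psi\psi'-\frac{\lambda-1}{2\xi}\psi^2\Bigr)\xi^{-\lambda}d\xi=\gamma I_1,
\end{gather*}
where the last step is an integration by parts.

Since $\delta_\varepsilon\in G$, the Toeplitz operators with symbols $a\circ\delta_\varepsilon$, $a'\circ\delta_\varepsilon$ and $b\circ\delta_\varepsilon$ commute. By~\eqref{eq:taylor},
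\begin{align*}
0&=\Xi(a\circ\delta_\varepsilon,a'\circ\delta_\varepsilon)=\varepsilon^2I_0\im(v'|v)+O(\varepsilon^3),\\
0&=\Xi(a\circ\delta_\varepsilon,b\circ\delta_\varepsilon)=\varepsilon^4\gamma I_1\bigl(c_1+\im(u|v)\bigr)+O(\varepsilon^5).
\end{align*}
Letting $\varepsilon\to0$, we see that both brackets in~\eqref{eq:brackets} vanish.
\end{proof}

\subsection{The limit set is the whole sphere}
The orbits of $N$ are hypersurfaces, so $\g{n}$ is coisotropic. Hence the next two lemmas complete the proof of Theorem~\ref{th:weight}.

\begin{lemma}\label{lemma:full}
If $\Lambda(H)=S$, then $H$ contains a conjugate of $N$, or $H$ is discrete and contains a free group of rank two.
\end{lemma}

\begin{proof}
The normalizer $L$ of $\g{h}$ in $G$ contains $H$. It is defined by algebraic equations, so it has finitely many components, and $\Lambda(L^0)=S$. Suppose that $L^0$ fixes no point of $S$. Then Lemma~\ref{lemma:structure} gives $L^0=G$, so $\g{h}=\g{g}$ or $\g{h}=0$. In the second case $H$ is a discrete group with infinite limit set, and it contains a free group of rank two by the ping-pong lemma.

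Now suppose that $L^0$ fixes a point of $S$. This point is unique, since otherwise $L^0$ would preserve a geodesic. So $H$ fixes it, and we may assume $H\subset K_0AN$. As $\Lambda(K_0N)=\{\infty\}$, some element of $H$ has dilation factor $r<1$. It has a fixed point in $\partial\U$, so after conjugation it is $g=k\delta_r$ with $k\in K_0$. Let $h=h_1h_2\in H$ with $h_1\in N$ and $h_2\in K_0A$. Along a sequence $j\to\infty$ with $k^j\to1$ we have $g^jhg^{-j}\to h_2$. Hence $H=(H\cap N)(H\cap K_0A)$. The orbit of $(0,i)\in\U$ then accumulates only at points of $(H\cap N)\cdot0\cup\{\infty\}$. Since $N$ is simply transitive on $\partial\U$, we get $N\subset H$.
\end{proof}

The link between invariant Toeplitz operators and group von Neumann algebras used below is known for Fuchsian groups, see~\cite{Ra}.

\begin{lemma}\label{lemma:discrete}
If $\Gamma\subset G$ is discrete and contains a free group of rank two, then the von Neumann algebra $\mathcal{T}$ generated by the Toeplitz operators with $\Gamma$-invariant symbols is not commutative.
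\end{lemma}

\begin{proof}
Choose unitary representatives $\pi(g)$ of $\pi_\lambda(g)$, $g\in\Gamma$. For $p\in\B^n$ define
\[
C_p\colon\A_\lambda\to\ell^2(\Gamma),\qquad(C_pf)(g)=\langle f,\pi(g)e_p\rangle=(\pi(g)^{-1}f)(p).
\]
Let $D$ be a relatively compact neighborhood of $p$. The mean value inequality bounds $|(C_pf)(g)|^2$ by a constant times $\int_{gD}|f|^2dv_\lambda$, and the sets $gD$ have bounded overlap. Hence $C_p$ is bounded, locally uniformly in $p$, and depends holomorphically on $p$.

For $\chi\in C_c(\B^n)$, the Toeplitz operator with the invariant symbol $\sum_g\chi\circ g^{-1}$ is $\int\chi(p)C_p^*C_p\,dv_\lambda(p)$. So an operator commuting with $\mathcal{T}$ commutes with every $C_p^*C_p$. Now $C_{p'}^*C_p$ is holomorphic in $p$ and antiholomorphic in $p'$, and such a function is determined by its values on the diagonal. By the bicommutant theorem, $C_{p'}^*C_p\in\mathcal{T}$ for all $p,p'$.

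The cocycle of $\pi$ defines twisted left and right translations on $\ell^2(\Gamma)$. The right translations generate a finite von Neumann algebra $\mathcal{R}$, which is the commutant of the left translations. The operator $C_0\neq0$ intertwines $\pi$ with the left translations, so $C_0C_0^*\in\mathcal{R}$. Composing $C_0$ with the right translation by $g$ gives a multiple of $C_{g(0)}$, so $C_0^*\mathcal{R}C_0\subset\mathcal{T}$. Let $C_0=|C_0^*|Y$ be the polar decomposition, and let $e=YY^*\in\mathcal{R}$. The space $|C_0^*|\mathcal{R}|C_0^*|$ is weakly dense in $e\mathcal{R}e$. Hence $R\mapsto Y^*RY$ embeds the algebra $e\mathcal{R}e$ into $\mathcal{T}$.

If $\mathcal{T}$ were commutative, $e$ would be a nonzero abelian projection, and $\mathcal{R}$ would have a direct summand of type $\mathrm{I}_d$ with $d$ finite. But the cocycle is a coboundary on a free subgroup, so $\mathcal{R}$ contains a unital copy of a free group factor. This factor is of type $\mathrm{II}_1$, so it contains a unital copy of the matrix algebra $M_{d+1}(\C)$. That algebra has no unital homomorphism to an algebra of type $\mathrm{I}_d$, a contradiction.
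\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~A]
The basic groups are coisotropic by Propositions~\ref{prop:admissible} and~\ref{prop:real}. The other spaces in the list are subalgebras by the conditions on $\g{b}$. They contain basic ones, so they are coisotropic as well.

Conversely, let $H$ be closed, connected and coisotropic. We may assume that it is saturated. If it fixes a point of $S$, we apply Theorem~\ref{th:parabolic}. Otherwise we use Lemma~\ref{lemma:structure}. If $\g{h}=\g{q}\oplus\g{so}(1,k)$, it is of type (i) by Proposition~\ref{prop:real}. If $\g{h}=\g{q}\oplus\g{su}(1,k)$, then by Lemma~\ref{lemma:complex} it has the same orbits as $(\g{c}+\g{q})\oplus\g{a}\oplus\C^{k-1}\oplus\g{g}_{2\alpha}$. The pair $(CQ,\C^{k-1})$ is admissible by Lemma~\ref{lemma:tools}(b) and Proposition~\ref{prop:admissible}, so this algebra is of type (ii)(2).
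\end{proof}

\begin{proof}[Proof of Theorem~B]
By Lemma~\ref{lemma:orbits}, none of the conditions changes if we replace $H$ by its closure. Theorem~\ref{th:weight} and Theorem~A show that (a) implies (c). If (c) holds, then the orbits of some conjugate $H'$ of a basic group lie in orbits of $H$. By Theorem~\ref{th:examples} and Proposition~\ref{prop:real}, the commutant of $\pi_\lambda(H')$ is commutative for every such $H'$. Lemma~\ref{lemma:orbits} now gives (b) and (d). Each of these implies (a), because a Toeplitz operator commutes with every group that preserves its symbol.
\end{proof}

\begin{proof}[Proof of Theorem~C]
For closed groups, the class of $H$ is contained in the class of $H'$ if and only if each $H'$-orbit lies in an $H$-orbit. This follows from Lemma~\ref{lemma:orbits} and the fact that bounded continuous invariant functions separate orbits. By Theorem~B, every maximal class comes from a conjugate of a basic group. The class of a closed connected coisotropic group with generic orbits of dimension $n$ is maximal, since coisotropic orbits cannot have smaller dimension.

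For $n=1$ the basic groups are $U(1)$, $A$ and $N$. Their limit sets have different cardinalities, so there are three maximal classes.

For $n=2$, the orbits of any basic group are unions of orbits of a conjugate of one of
\[
U(1)\times U(1),\quad U(1)\times A,\quad U(1)\times\exp\g{g}_{2\alpha},\quad\exp(\R\oplus\g{g}_{2\alpha}),\quad SO^0(1,2).
\]
The first four are abelian of dimension two, so their classes are maximal. A connected group preserving $\R H^2$ lies in $SO^0(1,2)$, which has no abelian subgroup of dimension two. So the fifth class is maximal too. The limit sets distinguish the five actions, except for the third and the fourth. Of these two, only the third has a singular orbit.

Let $n\geq3$. For $\varphi\in(0,\pi/2)$, take a real plane $\g{w}_\varphi\subset\C^2\subset\C^m$ with K\"ahler angle $\varphi$. Its complement in $\C^2$ has the same angle. Thus $V=0$, and by~\eqref{eq:normalizer} the stabilizer of $\g{w}_\varphi$ in $U(m)$ is $U(1)\times U(m-2)$. Let $Q=U(1)\times\mathbb{T}^{m-2}$, where $\mathbb{T}^{m-2}$ is the diagonal torus. The pair $(Q,\g{w}_\varphi)$ is admissible. Let $H_\varphi$ be the corresponding basic group. Its orbits are the sets where $t$ is constant and $z\in\g{w}_\varphi+Qu$, for $u\in\g{w}_\varphi^\perp$.

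Suppose that $g\in G$ maps the orbits of $H_\varphi$ onto those of $H_{\varphi'}$. Then $g$ fixes $\infty$ and induces a complex similarity of $\C^m$. This similarity maps the unique two-dimensional orbit $\g{w}_\varphi$ onto $\g{w}_{\varphi'}$, so $\varphi=\varphi'$.

It remains to show that the class of $H_\varphi$ is maximal. Any commuting class is contained in the class of a saturated coisotropic group. So let $H'$ be such a group, and assume that it preserves each orbit of $H_\varphi$. Then $H'\subset K_0N$. Its image in the motion group of $\C^m$ preserves $\g{w}_\varphi$ and the moduli of the last $m-2$ coordinates. Hence $H'\subset H_\varphi$. By Lemma~\ref{lemma:tools}(a) and~\eqref{eq:saturated}, $H'$ contains the central subgroup $\mathbb{T}^{m-2}\times\exp\g{g}_{2\alpha}$ of $H_\varphi$, which has dimension $n-2$. Since $\dim H'\geq n$, the image of $H'$ in the quotient $U(1)\ltimes\g{w}_\varphi$ is $\g{w}_\varphi$ or the whole group. The first case is impossible by Proposition~\ref{prop:admissible}, because $\mathbb{T}^{m-2}$ acts trivially on a complex line of $(U,J_{\g{w}})$. Therefore $H'=H_\varphi$.
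\end{proof}

\end{document}
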